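\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\M}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Prob}{{\rm Pr}}
\begin{document}
\title[Zeros and roots of unity for large simple groups]{Zeros and roots of unity in the character tables of large simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Thompson, an irreducible character of a finite group is zero or a root of unity on more than a third of the group. Miller conjectured that for simple groups the proportion exceeds one half. We prove this for all but finitely many finite simple groups. For groups of Lie type over sufficiently large fields, in every rank, we also prove his companion conjecture on the columns of the character table.
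\end{abstract}
\subjclass{20C15, 20C33}
\keywords{Zeros, roots of unity, characters, simple groups}
\maketitle

\section{Introduction}
Call a cyclotomic integer \emph{short} if it is zero or a root of unity, and \emph{long} otherwise. For a finite group $G$ with $k(G)$ conjugacy classes, put
\[
\theta(G)=\min_{\chi\in\Irr(G)}\frac{|\{g\in G:\chi(g)\text{ is short}\}|}{|G|}
\]
and
\[
\theta'(G)=\min_{|C_G(g)|\le k(G)}\frac{|\{\chi\in\Irr(G):\chi(g)\text{ is short}\}|}{k(G)}.
\]
The inequality $\theta(G)>1/3$ is due to Thompson \cite[Problem 3.15]{Isaacs}, and $\theta'(G)>1/3$ to Gallagher \cite{Gallagher}. Both rest on the mean $\M(\alpha)$ of $|\sigma(\alpha)|^2$ over the Galois conjugates of $\alpha$. The orthogonality relations give
\begin{equation}\label{mass}
\sum_{g\in G}\M(\chi(g))=|G|,\qquad \sum_{\chi\in\Irr(G)}\M(\chi(g))=|C_G(g)|,
\end{equation}
and $\M(\alpha)\ge3/2$ for long $\alpha$ by Siegel \cite{Siegel}.

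Miller \cite{Miller} conjectured that $1/2$ is a lower bound for both statistics, and proved it for nilpotent groups. Moret\'o and Navarro \cite{MN} extended the bound for $\theta$ to groups with a Sylow tower. In general both bounds fail: see Miller \cite{MillerShort} for $\theta'$, and Navarro and Sambale \cite{NS}, who found a perfect group with $\theta\le511/1152$. These examples leave open the second conjecture of \cite{Miller}.

\begin{conjecture}[Miller]
Every finite simple group $S$ has $\theta(S)>1/2$ and $\theta'(S)>1/2$.
\end{conjecture}

It is checked in \cite{Miller} for alternating and sporadic groups, for the rank one families $L_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, and for $|S|\le10^9$. In large rank, Larsen and Miller \cite{LM} showed that almost all entries of the table are zero, but this does not control the worst row or column. We prove the following.

\begin{theorem}\label{rows}
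All but finitely many finite simple groups $S$ satisfy $\theta(S)>1/2$.
\end{theorem}

\begin{theorem}\label{fields}
There is an absolute constant $q_0$ such that $\theta(S)>1/2$ and $\theta'(S)>1/2$ for every simple group $S$ of Lie type over a field with $q\ge q_0$ elements, whatever its rank.
\end{theorem}

Since $\theta\to1/2$ along the Suzuki groups \cite{Miller}, the constant is optimal.

\begin{corollary}
As $S$ runs over the finite simple groups, $\liminf\theta(S)=1/2$.
\end{corollary}

The obstacle is the presence of long values with $\M<2$, such as $1+\zeta_5$, which can fill a positive proportion of a row even in unbounded rank. When $-1$ lies in the Weyl group, most values are real, and we use the orthogonality of Galois conjugate rows and columns. In the other types we write a value as a sum of terms, each an integer times a root of unity. A long value with just one term has $\M\ge4$, so the problem is to bound the probability of having two or more terms. Over large fields this is a question about fixed points of Weyl group elements. Over a fixed field it is a question about divisors of a random characteristic polynomial.

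We do not prove the whole conjecture. We have not computed $q_0$ or listed the possible exceptions in Theorem~\ref{rows}, and we do not settle the assertion about $\theta'$ over the fields with $q<q_0$.

Throughout, $\zeta_n=e^{2\pi i/n}$ and $\eta_n=\zeta_n+\zeta_n^{-1}$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.

\section{Cyclotomic integers}
We start with two criteria that apply to any finite group $G$.

\begin{proposition}\label{small}
Let $\chi\in\Irr(G)$. Suppose that for each prime $\ell\ge5$, some Galois automorphism fixes $\chi$ and sends $\zeta_\ell$ outside $\{\zeta_\ell,\zeta_\ell^{-1}\}$. Then $\chi$ is short on more than half of $G$.
\end{proposition}

\begin{proposition}\label{real}
\begin{enumerate}[\rm(i)]
\item Let $\chi\in\Irr(G)$ with $\chi(1)\ne2$. The proportion of $g\in G$ with $\chi(g)$ real and long is less than $1/2$. It is at most $1/4$ if $\chi$ is not real-valued.
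\item Let $g\in G$. The number of $\chi\in\Irr(G)$ with $\chi(g)$ real and long is less than $|C_G(g)|/2$. It is at most $|C_G(g)|/4$ if $g$ is not real.
\end{enumerate}
\end{proposition}

A nonabelian simple group has no irreducible character of degree $2$, and any group has as many real irreducible characters as real classes. So we obtain:

\begin{corollary}\label{quarters}
Let $S$ be nonabelian simple. If $\chi\in\Irr(S)$ is real on more than $3/4$ of $S$, then it is short on more than half of $S$. If more than $3/4$ of the classes of $S$ are real, then $\theta'(S)>1/2$.
\end{corollary}

For an abelian number field $E$, identify the characters of $\Gamma={\rm Gal}(E/\Q)$ with a group $X(E)$ of primitive Dirichlet characters. For $\alpha\in E$ and $\psi\in X(E)$ put
\[
\alpha_\psi=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\overline{\psi(\sigma)}\,\sigma(\alpha),
\qquad\text{so that}\qquad \M(\alpha)=\sum_\psi|\alpha_\psi|^2 .
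\]
Enlarging $E$ does not change these components, and the new ones are zero. Proposition~\ref{real} comes from reweighting the last sum.

\begin{lemma}\label{weights}
Let $K$ be a real abelian field. There are positive weights $v(\psi)$, $\psi\in X(K)$, with mean at most $1/2$ and $v(1)=1/4$, such that
$\Phi(\alpha)=\sum_{\psi\in X(K)} v(\psi)|\alpha_\psi|^2$
is at least $1$ for every long integer $\alpha$ of $K$.
\end{lemma}

We use a result of Calegari and Guo \cite[Proposition 4.3]{CG}. Up to sign and Galois conjugacy, a real cyclotomic integer with $\M<14/5$ is one of the following:
\begin{enumerate}[(a)]
\item $\eta_n$ or $1+\eta_n$, for some $n$;
\item $4\cos\frac\pi5\cos\frac\pi p$ for $p=7,11,13$, with $\M=\frac52,\frac{27}{10},\frac{11}4$;
\item $\zeta_{12}+\zeta_{20}+\zeta_{20}^{17}$, with $\M=2$;
\item $(\sqrt3+\sqrt7)/2$, or $\zeta_{84}^{-9}+\zeta_{84}^{-7}+\zeta_{84}^3+\zeta_{84}^{15}$, or $2\cos\frac{a\pi}N+2\cos\frac{b\pi}N$ for $(a,b,N)=(1,11,42)$, $(11,13,42)$, $(11,17,70)$, $(37,47,210)$, all with $\M\ge5/2$.
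\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{weights}]
Let $\mathcal S$ consist of the odd squarefree numbers and $4$ times these. For $d\in\mathcal S$ with odd part $d'$, put $D=\prod_{p\mid d'}(p-2)$ and
\[
(\delta,c)=\begin{cases}(\mu(d'),\ 3[3\mid d])&\text{if $d$ is odd,}\\
(-\mu(d'),\ 1+2[3\mid d]+4[5\mid d])&\text{if $d$ is even.}\end{cases}
\]
Then $0\le c\le d'$. There are $(D+\delta)/2$ even primitive characters of conductor $d$, so none for $d=3,4$. For the other $d$, put
\[
v_d=\frac{D+\delta c/d'}{2(D+\delta)}.
\]
We have $v_1=1/4$, $v_{15}=2/5$ and $v_{12}=v_{20}=1/2$. In all other cases $\delta=-1$ and $v_d\ge1/2$, or $D\ge5$ and $v_d\ge5/12$.

Call $d\in\mathcal S$ \emph{full} if $\eta_d\in K$, that is, if $X(K)$ contains all even characters modulo $d$. Divisors in $\mathcal S$ of a full number are full, and so is the least common multiple of two full numbers that are not coprime. Hence the maximal full numbers are pairwise coprime. Let $N_1,\dots,N_s$ be those having a prime factor $\ge5$, and choose such a factor $p_i$ of $N_i$.

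If $\psi$ has full conductor $d$, set $v(\psi)=v_d$. For each $i\ge2$, there are $e_i\ge2$ products of a nontrivial even character modulo $p_1$ with one modulo $p_i$. Their conductor is not full, and we give each of them the weight $1/2-1/(4e_i)$. All remaining characters get weight $1/2$. Thus $v(\psi)\ge3/8$ for $\psi\neq1$, and $v(\psi)\ge2/5$ if the conductor is even.

Let $N=N_i$ and $\Pi=\varphi(N')/N'$. The sum of $v(\psi)-1/2$ over the even characters modulo $N$ is
\[
\frac14\sum_{d\mid N,\ d\in\mathcal S}\delta\Big(\frac c{d'}-1\Big)=
\begin{cases}-\frac38\Pi\,[3\mid N]&\text{if $N$ is odd,}\\
\frac14\Pi\,\big([5\mid N]-1-\frac12[3\mid N]\big)&\text{if $N$ is even,}\end{cases}
\]
which is at most $0$. Adding over $i$ counts the contribution $-1/4$ of the trivial character $s-1$ times too often, and the lowered weights make up exactly for this. Any other full conductor divides $12$. So $v$ has mean at most $1/2$; this is also clear if $s=0$.

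Next let $\eta_n\in K$ be irrational. Since $\Phi$ is invariant under sign and Galois conjugacy, we may assume $n\not\equiv2\pmod4$. If $n\notin\mathcal S$, then $\M(\eta_n)=2$ and all nonzero components have conductor outside $\mathcal S$, so $\Phi(\eta_n)=1$. If $n\in\mathcal S$, then $n$ is full. By the formula for Gauss sums, $|(\eta_n)_\psi|^2=4d'/\varphi(n')^2$ when $\psi$ is even of conductor $d\mid n$ with $n/d$ odd, and the other components vanish. Summing over these $d$,
\[
\Phi(\eta_n)=\frac1{\varphi(n')^2}\sum_d(d'D+\delta c)=1+\frac{2[n=12]+4[n=20]}{\varphi(n')^2}\ge1 .
\]

Now let $\alpha\in K$ be long. If $\alpha\in\Z$, then $\Phi(\alpha)=\alpha^2/4\ge1$. Otherwise, note that adding an integer changes only the trivial component $\alpha_1$, so the minimum of $\Phi$ on $\alpha+\Z$ occurs where $|\alpha_1|\le1/2$. Irrational $\eta_n$ satisfy this inequality, so $\Phi\ge1$ on $\Z\pm\eta_n$. In general we may assume $|\alpha_1|\le1/2$, and we have
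\[
\Phi(\alpha)\ge\tfrac38\M(\alpha)-\tfrac18\alpha_1^2 .
\]
This exceeds $1$ if $\M(\alpha)\ge14/5$, and also in (b) for $p=11,13$, where $|\alpha_1|=1/(p-1)$. For $p=7$, the conductors $1,5,7,35$ contribute $\frac1{36},\frac5{36},\frac7{18},\frac{35}{18}$ to $\M$, with weights at least $\frac14,\frac12,\frac12,\frac38$, which gives $\Phi\ge1$. In (c), only the conductors $12$ and $20$ occur, so $\Phi=1$. Each number in (d) lies in $\sqrt{-1}\,\Q(\zeta_m)$ with $m$ odd, so only even conductors occur and $\Phi\ge\frac25\cdot\frac52=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{real}]
Let $E=\Q(\chi)$ and $K=E\cap\mathbb R$, and define $\Phi$ on $E$ by the formula of Lemma~\ref{weights}. The Galois conjugates of $\chi$ are orthonormal, so for each $\psi\in X(E)$ the mean of $|\chi(g)_\psi|^2$ over $G$ is $1/[E:\Q]$. Hence the mean of $\Phi(\chi(g))$ is at most $1/(2[E:K])$. Real long values have $\Phi\ge1$, and $\Phi(\chi(1))>1$ if $\chi(1)>2$. This proves (i), linear characters having no long values.

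For (ii), take for $E$ the field generated by the column of $g$. The Galois conjugates of this column are orthogonal columns of squared norm $|C_G(g)|$, so the same argument applies. The inequality is strict because the principal character contributes $\Phi(1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Suppose that a value $\alpha$ is long and $\M(\alpha)<2$. By Cassels \cite[Lemma 3]{Cassels}, $\alpha$ is a root of unity times a conjugate of some $1+\zeta_n$. As $\M(\alpha)=2+2\mu(n)/\varphi(n)$, some prime $\ell\ge5$ divides $n$. An automorphism fixing $\alpha$ fixes $|\alpha|^2$, hence fixes $\eta_n$, and so sends $\zeta_\ell$ to $\zeta_\ell^{\pm1}$. This is a contradiction. So all long values have $\M\ge2$. If there are any, then $\M(\chi(1))\ge4$, and \eqref{mass} finishes the proof.
\end{proof}

\section{Large fields}
We now prove Theorem~\ref{fields}, beginning with two lemmas on Weyl groups. Let $W$ be of type $A_r$ with $r\ge2$, $D_r$ with $r\ge5$ odd, or $E_6$. These are the irreducible types with $-1\notin W$. In the first two types, $W$ consists of permutations or signed permutations of $n$ letters.

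A \emph{configuration} consists of subgroups $H^\circ\trianglelefteq H\le W$ and an element $\tau\in W$ normalizing both, where $H^\circ$ is generated by reflections and $H/H^\circ$ is cyclic of order at most $r+1$. Put $N=\langle H,\tau\rangle$ and
\[
\nu(w)=|\{vH\in W/H: v^{-1}wv\in\tau H\}|\qquad(w\in W).
\]
The mean of $\nu$ is $1$. Let $\xi$ be the proportion of $w\in W$ with $\nu(w)\ge2$. Call the configuration \emph{$K$-large} if, for some $k<K$, the group $H^\circ$ has a factor $S_{n-k}$ (in type $A$) or $W(D_{n-k})$ (in type $D$).

\begin{lemma}\label{support}
For each $\delta>0$ there is $K$ such that, for all large $n$, either the configuration is $K$-large or $\nu$ is nonzero on a proportion less than $\delta$ of $W$.
\end{lemma}

\begin{lemma}\label{twopoints}
There is an absolute constant $c>0$ such that $\xi\le1/2-c$ whenever $r\ge3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{support}]
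If $\nu(w)\neq0$, then $w$ is conjugate into $N$. We use two theorems of \L uczak and Pyber \cite{LP}. The proportion of $S_n$ with an invariant set of size $k\le n/2$ tends to $0$ as $k\to\infty$, uniformly in $n$. The proportion of $S_n$ lying in a transitive subgroup other than $A_n$ or $S_n$ tends to $0$ as $n\to\infty$.

By the first theorem we may assume that $N$ leaves invariant no set of letters of size between $K$ and $n-K$. For $n\ge3K$, it then has an orbit $\Delta$ of size $m>n-K$. Given a conjugation-invariant set of (signed) permutations of $m$ letters, the proportion of $w\in W$ acting on some $m$-set as a member of this set is at most twice its density. So by the second theorem we may assume that $N$ induces at least the alternating group on $\Delta$. The same is then true of $H^\circ$, as $N/H^\circ$ is solvable. Hence $H^\circ$ has a factor of type $A_{m-1}$ or $D_m$ on $\Delta$.

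It remains to treat a factor $A_{m-1}$ when $W$ has type $D$. Then $N$ acts on $\Delta$ inside a conjugate of $\{\pm1\}\times S_m$. Up to sign, its elements have only positive cycles on $\Delta$. Such signed permutations have density at most $2\binom{2m}m4^{-m}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{twopoints}]
First let $n$ be large. By Lemma~\ref{support} with $\delta=1/3$, we may assume that the configuration is $K$-large. If $k=0$, then $\xi=0$. Otherwise $N$ preserves the set of the remaining $k$ letters, and $\tau$ has some (signed) cycle type there. Each $w$-invariant $k$-set on which $w$ has this type gives a coset counted by $\nu(w)$, and different sets give different cosets. The numbers of short cycles of $w$ are asymptotically independent Poisson variables, so $\nu\ge3$ on a proportion of $W$ bounded below in terms of $K$. As $\nu$ has mean $1$, this bounds $\xi$ away from $1/2$.

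Finitely many configurations remain, and it suffices to show that $\nu$ cannot take only the values $0$ and $2$. Suppose that it does. If $\tau\in H$, then $|W:H|=\nu(1)=2$. So $H$ contains no reflection, which contradicts $|H/H^\circ|\le r+1$.

If $\tau\notin H$, then $|N:H|\le\nu(\tau)=2$. So $\nu={\rm Ind}_N^W(1-\lambda)$, where $\lambda$ is the nontrivial character of $N/H$. This generalized character has mean $1$, squared norm $2$ and degree $0$, so $\nu=1-{\rm sgn}$. Therefore $\tau H$ consists of odd elements and meets every odd class. Consequently $H$ consists of even elements, $H^\circ=1$, and $H$ is cyclic of order at most $r+1$. For $w\in\tau H$, the centralizer $C_W(w)$ permutes the two cosets counted by $\nu(w)$, so it lies in $N$. For a reflection this gives $|C_W(w)|\le2(r+1)$, forcing $W=S_4$. Then $N$ has order at most $8$ and contains a transposition and a $4$-cycle. So $H=N\cap A_4$ is a Klein four-group, a contradiction.
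\end{proof}

We refer to \cite{DM,GM} for Deligne--Lusztig theory. Let $G=\mathbf G^F$, with $\mathbf G$ simply connected or a general linear group. The characters $R_T^\lambda$ for nonconjugate pairs $(T,\lambda)$ are orthogonal. For $\chi\in\Irr(G)$, regular $s\in T$, and any element $g$ with Jordan decomposition $g=s_0u$,
\begin{equation}\label{DL}
\chi(s)=\sum_{\lambda\in\Irr(T)}\langle\chi,R_T^\lambda\rangle\lambda(s),\qquad
R_T^\lambda(g)=\sum_{s'\in T\cap s_0^G}c(s')\lambda(s').
\end{equation}
The $c(s')$ are integers independent of $\lambda$, and they equal $1$ if $g$ is regular.

\begin{proof}[Proof of Theorem~\ref{fields}]
Write $S=G/Z$, where $\mathbf G$ is simple and simply connected of rank $r$, and $Z=Z(G)$ has order $d$. For Suzuki and Ree groups, let $q$ be the usual irrational parameter. All implied constants are absolute.

By Guralnick and L\"ubeck \cite{GL}, all but a proportion $O(1/q)$ of $G$ is regular semisimple. By Fulman and Guralnick \cite[Theorem 1.1, Corollaries 3.7 and 3.11]{FG},
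\begin{equation}\label{classes}
q^r\le k(G)\le q^r+O(q^{r-1}),\qquad d\,k(S)\le q^r+O(q^{r-1})\ \text{ in type $A$},
\end{equation}
and $G$ has $O(q^{r-1})$ nonsemisimple classes. Also $k(S)\ge q^r/d$, and $d\le4$ outside type $A$.

If $-1\in W$, then each semisimple element is conjugate to its inverse in $\mathbf G$, and so in $G$, its centralizer being connected. Corollary~\ref{quarters} then gives both inequalities for large $q$.

Suppose that $-1\notin W$. There is a maximal torus $\mathbf T$ on which $F$ is the power map with exponent $\ep q$, where $\ep=\pm1$. The maximal tori of $G$ are the groups $T_w\cong\mathbf T^{wF}$. Let $y$ be a point of $\mathbf T/Z$, or of the dual torus $\mathbf T^*$, whose $W$-orbit is $F$-stable. Let $H$ be its stabilizer and write $F(y)=\tau^{-1}y$. Both tori are quotients of $\mathbf T$ by subgroups of the cyclic group $Z(\mathbf G)$. The stabilizer $H^\circ$ of a lift of $y$ to $\mathbf T$ is generated by reflections, by Steinberg's theorem, and $H/H^\circ$ embeds in $Z(\mathbf G)$. So we have a configuration, and $\nu(w)$ is the number of points of the orbit fixed by $wF$.

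If $e(w)$ is a sum of at most $\nu(w)$ squares of integers, then
\begin{equation}\label{key}
[e(w)\ge2]\le\tfrac14e(w)+\tfrac12[\nu(w)\ge2].
\end{equation}

\emph{Rows.} Let $\chi\in\Irr(S)$ lie in the Lusztig series of $y\in\mathbf T^*$, and put $e(w)=\sum_\lambda\langle\chi,R_{T_w}^\lambda\rangle^2$. At most $\nu(w)$ summands are nonzero, and $e$ has mean at most $1$ by Bessel's inequality. If $e(w)\le1$, then $\chi$ is short on the regular elements of $T_w$, by \eqref{DL}. The regular elements of tori of type $w$ make up a proportion at most $1/|C_W(w)|$ of $G$. By \eqref{key}, the proportion of $S$ on which $\chi$ is long is therefore at most
\begin{equation}\label{bound}
\tfrac14+\tfrac12\xi+O(1/q).
\end{equation}

\emph{Columns.} Let $g\in S$ with $|C_S(g)|\le k(S)$, and let $y\in\mathbf T/Z$ represent its semisimple part. By \eqref{DL}, the function $\lambda\mapsto R_{T_w}^\lambda(g)$ on $\Irr(T_w/Z)$ is an integer combination of the evaluations at no more than $\nu(w)$ points. Let $e(w)$ be the sum of the squares of the coefficients. All values of the function are short if $e(w)\le1$, and Bessel's inequality gives
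\[
\frac1{|W|}\sum_w\frac{|T_w|}d\,e(w)=\frac1{|W|}\sum_w\sum_{\lambda\in\Irr(T_w/Z)}|R_{T_w}^\lambda(g)|^2\le|C_S(g)| .
\]

There are at least $q^r$ rational Lusztig series in $\Irr(G)$, and at least $q^r/d$ of them lie in $\Irr(S)$. Apply \eqref{classes} to $G$ if $d\le4$, and to $S$ in type $A$. It shows that all but $O(k(S)/q)$ characters of $S$ are alone in their series, and so have the form $\pm R_T^\lambda$. The number of these that are long at $g$ is at most
\[
\frac1{|W|}\sum_w\frac{|T_w|}d[e(w)\ge2]\le\frac{k(S)}4+\frac1{2d|W|}\sum_{\nu(w)\ge2}|T_w| .
\]
The exterior powers of the reflection representation are distinct irreducible representations, so $|T_w|=\det(q-\ep w)$ has mean $q^r$ and variance $\sum_{i<r}q^{2i}$. By Cauchy--Schwarz, the last term is at most $(\xi/2+O(1/q))k(S)$. So \eqref{bound} also bounds the proportion of long values in the column of $g$.

Lemma~\ref{twopoints} now finishes the proof for $r\ge3$. For $W=S_3$ we have $\xi\le1/3$, except in two cases.

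The first is $H=A_3$. Here $y$ is regular of order $3$. In the row problem the values at regular semisimple elements lie in $\Z[\zeta_3]$, and in the column problem all values do. Long elements of $\Z[\zeta_3]$ have $\M\ge3$, so \eqref{mass} gives the bound $1/3+O(1/q)$.

The second is that $H=1$ and $\tau$ is a transposition. Let $T=T_\tau$, which has order $q^2-1$ and contains $q-\ep$ nonregular elements. Note that $\tau F$ fixes at most one point in an orbit of size $1$ or $3$. In the row problem, $\chi=\pm R_T^\lambda$. At a regular element that is not semisimple, the second sum in \eqref{DL} has at most one term, so $\chi$ is short there. The nonregular elements lie in $O(q)$ classes, each a proportion $O(q^{-4})$ of $G$. So $\chi$ is long on a proportion at most
\[
\frac12\Big(1-\frac1{q+\ep}\Big)+O(q^{-3})<\frac12 .
\]
In the column problem, $g$ is a regular element of $T/Z$. Fewer than $|T/Z|/2\le k(S)/2$ characters have the form $\pm R_T^\lambda$ with $\lambda\ne\lambda^\tau$. Any other $\chi$ occurs in $R_T^\lambda$ for at most one $\lambda$. That $R_T^\lambda$ has squared norm $2$, so the multiplicity is $\pm1$ and $\chi(g)$ is short.
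\end{proof}

\section{Large rank}
In this section $q$ is a fixed power of a prime, and implied constants may depend on $q$.

\begin{theorem}\label{rank}
For all sufficiently large $n$, we have $\theta(S)>1/2$ for each of the following groups:
\begin{enumerate}[\rm I.]
\item\label{Sp} $S=PSp_{2n}(q)$;
\item\label{O} $S=P\Omega^\pm_{2n}(q)$ and, for odd $q$, $S=\Omega_{2n+1}(q)$;
\item\label{L} $S=PSL_n(q)$ and $S=PSU_n(q)$.
\end{enumerate}
\end{theorem}

Write $GL^\ep_n(q)$ for $GL_n(q)$ or $GU_n(q)$ according as $\ep=1$ or $-1$. Let $\Gamma$ be $GL_n^\ep(q)$ or a special orthogonal group of rank $n$, the latter meaning $\Omega^\pm_{2n}(q)$ when $q$ is even. Let $\Gamma_0$ be the subgroup $SL_n^\ep(q)$ or $\Omega$.

For $g\in\Gamma$, split the natural module as $V_0\oplus V_1$, where $V_1$ corresponds to the eigenvalues of multiplicity one, excluding $\pm1$ in the orthogonal case. The restriction of $g$ to $V_1$ lies in a unique maximal torus $T_1$, whose type is a (signed) partition $\kappa(g)$. The Levi subgroup $M(g)=T_1\times\Gamma(V_0)$ contains the connected centralizer of the semisimple part of $g$.

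If $V_1\ne0$, then $T_1$ maps onto $\Gamma/\Gamma_0$. So if $\chi\in\Irr(\Gamma_0)$ lies under $\tilde\chi\in\Irr(\Gamma)$, Clifford's theorem shows that
\begin{equation}\label{cliff}
\chi(g)/\chi(1)=\tilde\chi(g)/\tilde\chi(1)\qquad(g\in\Gamma_0,\ V_1\neq0).
\end{equation}

The next lemma follows the method of Fulman and Guralnick \cite{FGsub} for comparing a classical group with its Weyl group.

\begin{lemma}\label{transfer}
\begin{enumerate}[\rm(i)]
\item The mean of $\dim V_0$ over $\Gamma$ is $O(1)$.
\item For each $\delta>0$ there is $\delta'>0$ with the following property. If a set of types of maximal tori accounts for a proportion less than $\delta'$ of the Weyl group, then $M(g)$ has a maximal torus of one of these types for a proportion less than $\delta$ of $g\in\Gamma$.
\item Let $\Gamma=GL_n^\ep(q)$, or $\Gamma=SO_{2n}^\pm(q)$ with $n$ odd. For each $\delta>0$ there is $K$ such that, for large $n$, a character $\tilde\chi$ in the Lusztig series of $t$ is nonzero on a proportion less than $\delta$ of $\Gamma$, unless $t$ has an eigenvalue of multiplicity greater than $n-K$ (respectively, an eigenvalue $\pm1$ of multiplicity greater than $2(n-K)$).
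\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{transfer}]
Apart from the eigenvalues $\pm1$ in the orthogonal case, a primary component of a semisimple element has centralizer $GL_j^\pm(q^d)$, and there are $O(q^d)$ possible components for each $d$. The chance that a given one occurs in $g$ with multiplicity $j$ is at most a constant times the proportion of unipotent elements in its centralizer, which is $O(q^{-dj})$. Similarly, $\pm1$ has multiplicity $j$ with probability $O(q^{-j/2})$. Summing gives (i).

Let $z_\kappa$ be the order of the centralizer of a (signed) permutation of type $\kappa$. There are at most $|T_1|/z_\kappa$ characteristic polynomials on $V_1$ of type $\kappa$, each occurring with probability $O(1/|T_1|)$. So $\kappa(g)=\kappa$ with probability $O(1/z_\kappa)$. By (i), we may restrict to $\dim V_0\le B$ for a suitable $B=B(\delta)$. The torus types of $M(g)$ are then of the form $\kappa(g)\cup\kappa'$ with $|\kappa'|\le B$. As $\kappa(g)$ has $O(q^d)$ parts of size $d$, the ratio $z_{\kappa(g)\cup\kappa'}/z_{\kappa(g)}$ is bounded in terms of $B$ and $q$. This gives (ii).

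The character formula for Lusztig restriction gives $\tilde\chi(g)={}^*\!R^\Gamma_{M(g)}\tilde\chi(g)$, and Lusztig restriction respects geometric series. So if $\tilde\chi(g)\neq0$, some maximal torus of the dual of $M(g)$ contains a geometric conjugate of $t$. Its type $w$ has $\nu(w)\ne0$ for the configuration defined by $t$, in which $H^\circ$ is the Weyl group of the connected centralizer and $|H:H^\circ|\le2$. Now (iii) follows from (ii) and Lemma~\ref{support}.
\end{proof}

For the linear and unitary groups we use the cycle index, as in \cite{Fulman}. Let $P$ run over the orbits of the $\ep q$-th power map on $\overline{\mathbb F}_q^\times$. Write $\deg P=|P|$ and $R=q^{\deg P}$, and call $P$ \emph{split} if $\ep_P=\ep^{\deg P}$ equals $1$. We have $\sum_{\deg P\mid l}\deg P=q^l-\ep^l$.

Record the eigenvalues of an element of $GL_n^\ep(q)$ as a formal product $f=\prod P^{x_P}$ of degree $n$. By Steinberg's count of unipotent elements, a given $f$ occurs with probability $\prod\omega_{x_P}(P)$, where
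\[
\omega_j(P)=R^{-j}\prod_{l=1}^j\big(1-(\ep_PR)^{-l}\big)^{-1}.
\]
By Euler's identity,
\[
Z_P(z)=\sum_{j\ge0}\omega_j(P)z^j=\exp\sum_{l\ge1}\frac{z^l}{l(R^l-\ep_P^l)},
\]
and $1/Z_P$ is entire. For a linear character $\alpha$ of $\Gamma/\Gamma_0$, let $\alpha(P)$ be its value at the product of the elements of $P$. Then $\prod_PZ_P(\alpha(P)z^{\deg P})$ is $1/(1-z)$ if $\alpha=1$, and is $1$ otherwise. Removing finitely many factors and extracting coefficients, we see that for a random element of $SL_n^\ep(q)$, any fixed finite set of the $x_P$ converges in distribution, as $n\to\infty$, to independent variables with
\begin{equation}\label{model}
\Prob(x_P=j)=\omega_j(P)/Z_P(1).
\end{equation}
The main estimate concerns this limit.

\begin{proposition}\label{divisors}
Let $q\ge4$, and let $f=\prod P^{x_P}$ with the $x_P$ independent and distributed as in \eqref{model}.
\begin{enumerate}[\rm(a)]
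\item Let $d\ge2$ and $m\ge1$. With probability less than $1/2$, $f$ has a divisor $\prod P^{j_P}$ of degree $md$ such that $d\mid j_P\deg P$ for all $P$.
\item Let $k_1,\dots,k_r\ge1$, and let $X$ be the number of tuples $(f_1,\dots,f_r)$ with $\deg f_b=k_b$ and $f_1\cdots f_r\mid f$. If $r\le3$, then $\Prob(X\ge2)<2/5$. If $r=4$, then $\Prob(X\ge1)<1/2$.
\end{enumerate}
\end{proposition}

Put $\omega_j^*=\Prob(x_P\ge j)$. If $P$ is split, then $\omega_{j+l}\le\omega_j\omega_l$, and so
\begin{equation}\label{split}
\omega_j^*\le\omega_j\le(R-1)^{-j}.
\end{equation}
If $P$ is not split, then for $j\ge1$ the number $(R+1)R^{j-1}\omega_j$ lies between $1$ and $(1-R^{-2})^{-1}$, and $\omega_{j+1}/\omega_j\le R/(R^2-1)$. Summing geometric series and using $Z_P(1)\ge1+\omega_1$, we get for $R\ge4$
\begin{equation}\label{nonsplit}
\omega_j^*\le R^{-j},\qquad \omega_1^*\le\omega_1+R^{-3}.
\end{equation}

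There are $Q=q-\ep$ orbits of degree $1$. Let $a$ be the sum of their multiplicities in $f$, and write the product of their series $Z_P$ as
\[
\sum_iA_iz^i=\exp\sum_l\lambda_lz^l,\qquad\lambda_l=\frac Q{l(q^l-\ep^l)}.
\]
Put $p=\Prob(a=0)$ and $\pi_i=\Prob(a\ge i)$, so that $\Prob(a=i)=pA_i$. With $y=1/(q+\ep)\le1/3$, we have $\lambda_1=A_0=A_1=1$, $\lambda_2=y/2$ and $A_2=(1+y)/2$.

\begin{lemma}\label{linear}
Let $q\ge4$.
\begin{enumerate}[\rm(i)]
\item $A_2\le2/3$, and $A_{i+j}\le\frac59A_iA_j$ if $i,j\ge1$ and $i+j\ge3$.
\item $p>0.3$, and $\pi_i<0.6A_i$ for $i\ge2$.
\item With probability at most $0.35$, we have $a\ge2$ and the degree $1$ part of $f$ is not of the form $P^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{linear}]
Let $\rho_i=A_{i+1}/A_i$. Differentiating $Z_P^Q$ shows that $(i+1)\rho_i$ is a weighted mean of sums $u_{j_1}+\dots+u_{j_Q}$ with $j_1+\dots+j_Q=i$, where
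\[
u_j=\frac{(j+1)\omega_{j+1}}{\omega_j}=\frac{j+1}q+\frac{j+1}{q((\ep q)^{j+1}-1)} .
\]
Put $Y=1/q$ if $\ep=1$, and $Y=1/(q-1)$ if $\ep=-1$. Then $u_j\le1/Q+jY$, so
\begin{equation}\label{ratio}
\rho_i\le\frac{1+iY}{i+1}.
\end{equation}
The right side decreases in $i$, and it is at most $5/9$ for $i\ge2$. The formula for $u_j$ also gives
\[
\rho_i=\frac1q+\frac{c_i}{q(i+1)},
\]
with $q-2\le c_i\le q-1$ if $\ep=1$, and $q-1\le c_i\le q+\frac2{q-1}$ if $\ep=-1$. The $c_i$ are thus within a factor $2$ of one another, so $\rho_{i+l}\le\rho_l$ whenever $i>l$. For $i\ge j$ it follows that
$A_{i+j}/A_i=\rho_i\cdots\rho_{i+j-1}\le\rho_iA_j$. This proves (i).

We have $\lambda_3\le1/39$ and $\sum_{l\ge3}\lambda_l<0.032$. As $0\le y\le1/3$,
\begin{equation}\label{p}
p\ge e^{-1.032-y/2}>0.35-0.15y\ge0.3 .
\end{equation}
Hence $\pi_2=1-2p<0.6A_2$. For $i\ge3$, write $\pi_i/A_i=p(1+\rho_i+\rho_i\rho_{i+1}+\cdots)$. Unless $(q,\ep)=(4,-1)$, we have $Y\le1/4$ and $y\ge0.8Y$, so by \eqref{ratio}
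\[
\frac{\pi_i}{A_i}\le\frac{4e^{-1-0.4Y}}{3(1-Y)}\le\frac{16}9e^{-1.1}<0.6 .
\]
If $(q,\ep)=(4,-1)$, then $p\le e^{-1-1/6-1/39}<0.304$, and the series is at most $1+\frac12/(1-\frac7{15})=\frac{31}{16}$. This proves (ii).

The probability in (iii) is $1-p(2+q/(q^2-1))$. By \eqref{p}, it is at most $1-(0.35-0.15y)(2+0.8y)\le0.32$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{divisors}(a)]
First let $(m,d)=(1,2)$. There is no such divisor exactly when $x_P\le1$ for all orbits of degree $1$ and $x_P=0$ for all orbits of degree $2$. This has probability
\[
\Big(1+\frac1Q\Big)^Q\exp\Big(-\sum_{l\text{ odd}}\lambda_l-\sum_{l\text{ even}}\frac{q^2-1}{l(q^l-1)}\Big)\ge\frac{64}{27}e^{-1.543}>\frac12 .
\]

In general, put $e_P=d/\gcd(d,\deg P)$ and $h_P=\deg P/\gcd(d,\deg P)$. Let $\gamma_P$ be $\omega_{e_P}(P)$ if $P$ is split, and $R^{-e_P}$ if not. Then $\omega^*_{ie_P}\le\gamma_P^i$. By the union bound, the probability is at most the coefficient $B_m$ of $z^m$ in $\prod_P(1-\gamma_Pz^{h_P})^{-1}$. We have $B_0=1$ and
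\[
mB_m=\sum_{h=1}^mb_hB_{m-h},\qquad b_h=\sum_{\deg P\mid dh}h_P\gamma_P^{h/h_P}.
\]

Put $l=dh$. The orbits of degree $l$ contribute at most $1/d$ to $b_h$. By \eqref{split}, those whose degree is a proper divisor $e$ of $l$ contribute at most $(q^e-1)^{1-l/e}\le3^{e-l}$. The sum of these bounds over $e$ is $1/9$ for $l=3$, is $4/27$ for $l=4$, and is less than $1/18$ for $l\ge5$. So $b_h<5/9$ unless $d=2$ and $h\le2$, and $b_1<1/2$ if $d\ge3$. For $d=2$, direct evaluation gives
\[
b_1\le\frac12+\frac1{2(q-1)}\le\frac23,\qquad
b_2\le\frac{q^2}{2(q^2+1)}+\frac1{2(q^2-1)}+\frac1{(q-1)^3}<\frac59 .
\]
Thus $B_1\le2/3$, with $B_1<1/2$ for $d\ge3$, and $2B_2<\frac49+\frac59=1$. For $m\ge3$, induction gives
\[
mB_m\le\frac59\Big(\frac53+\frac{m-3}2\Big)+\frac13<\frac m2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{divisors}(b)]
We condition on the orbits of degree greater than $1$. A \emph{partial tuple} is a tuple $(f_1',\dots,f_r')$ of products of such orbits with $\deg f_b'\le k_b$. Its \emph{defect} is the vector $i$ with entries $i_b=k_b-\deg f_b'$. It \emph{occurs} if $\prod f_b'\mid f$, and in that case it extends to a tuple counted by $X$ if and only if $a\ge|i|=\sum i_b$.

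Put $A(i)=\prod A_{i_b}$, and let $h(i)$ be the number of nonzero entries of $i$. By Lemma~\ref{linear},
\begin{equation}\label{sigma}
\pi_{|i|}\le\sigma_{h(i)}A(i),\qquad(\sigma_0,\dots,\sigma_4)=\big(1,\ 0.7,\ 0.4,\ \tfrac29,\ \tfrac{10}{81}\big),
\end{equation}
and $\pi_{|i|}\le A(i)/3$ if $h(i)\ge2$ and $|i|\ge3$. Define $c(i)=\beta(i)A(i)$, where
\[
\beta(i)=\begin{cases}0.5&\text{if $i=0$,}\\0.3&\text{if $h(i)=1$ and $|i|\ge2$,}\\0.35&\text{otherwise.}\end{cases}
\]
Then $c(i)\ge\pi_{|i|}/2$ for every $i$.

We claim that the conditional probability of $X\ge2$ is at most the sum of $c(i)$ over the partial tuples that occur. List these by increasing $|i|$, and let $i$ and $i'$ be the first two defects, with $|i'|=\infty$ and $c(i')=0$ if there is only one. If $|i'|=|i|$, the probability is at most $\pi_{|i|}\le c(i)+c(i')$. Otherwise there are four cases.
\begin{enumerate}[(1)]
\item $i=0$. The first partial tuple extends in only one way, so the probability is at most $\pi_{|i'|}\le\frac12+c(i')$.
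\item $h(i)=1$ and $|i|\ge2$. Then $X\le1$ unless $a>|i|$, and $\pi_{|i|+1}=\pi_{|i|}-pA(i)<0.3A(i)$.
\item $h(i)\ge2$ and $|i|\ge3$. The probability is at most $\pi_{|i|}\le A(i)/3\le c(i)$.
\item $|i|=h(i)\in\{1,2\}$. Here $c(i)=0.35$, and $X\ge2$ requires $a\ge2$. If $|i'|=2$, use $\pi_2\le0.35+\pi_2/2$. If $|i'|\ge3$, then $X=1$ when the degree $1$ part of $f$ is $P^2$, and Lemma~\ref{linear}(iii) applies.
\end{enumerate}
This proves the claim. Likewise, the conditional probability of $X\ge1$ is at most the sum of $\sigma_{h(i)}A(i)$.

Now we take expectations. If $P$ has exponent $j_b$ in $f_b'$, it contributes a factor $\omega^*_{|j|}(P)$ to the probability that the partial tuple occurs. We wish to replace this factor by $\prod_b\omega_{j_b}(P)$. For split $P$ this only increases it. For nonsplit $P$ we have $\deg P\ge3$ and $R\ge64$. By \eqref{nonsplit}, the excess is at most $R^{-3}$ for $|j|=1$, and at most $4R^{-|j|-1}$ for $|j|\ge2$. Summed over all $j$, with $r\le4$, it is at most $50R^{-3}$.

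After the replacement, the products $A(i)\prod_{b,P}\omega_{j_b}(P)$ are the probabilities of the partial tuples for a random element of $\prod_bGL^\ep_{k_b}(q)$. In particular their sum is $1$, whatever the $k_b$. On expanding the product over $P$, we see that the replacement costs at most
\[
\prod_{P\text{ nonsplit},\ \deg P\ge3}(1+50R^{-3})-1<0.005,
\]
and that it costs nothing if $\sum k_b\le2$. Hence
\[
\Prob(X\ge2)\le\mathbb E\,\beta(i)+0.005,\qquad\Prob(X\ge1)\le\mathbb E\,\sigma_{h(i)}+0.005 .
\]
Here the $i_b$ are independent, and $i_b$ counts the eigenvalues of degree $1$, with multiplicity, of a random element of $GL_{k_b}^\ep(q)$.

The generating function of $i_b$ is the coefficient of $z^{k_b}$ in
\[
(1-z)^{-1}\exp\sum_l\lambda_l(u^l-1)z^l .
\]
So $i_b$ is distributed as the total length of a random set of cycles of a uniform permutation in $S_{k_b}$, each $l$-cycle being chosen with probability $l\lambda_l\le1$. All fixed points are chosen. Therefore $\Prob(i_b=0)\le1/2$.

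If $r=4$, it follows that
\[
\mathbb E\,\sigma_{h(i)}\le\frac1{16}\sum_h\binom4h\sigma_h<0.46 .
\]
If $r=2$ or $3$, then $\mathbb E\,\beta(i)\le0.35+0.15/4=0.3875$. If $r=1$, then
\[
\mathbb E\,\beta(i)=0.3+0.15\,\Prob(i=0)+0.05\,\Prob(i\le1).
\]
The two probabilities are at most $(0,1)$ for $k_1=1$, at most $(\frac13,\frac56)$ for $k_1=3$, and at most $(\frac38,\frac34)$ for $k_1\ge4$. In these cases $\mathbb E\,\beta(i)<0.394$. For $k_1=2$, both equal $(1-y)/2$, so $\mathbb E\,\beta(i)<0.4$, and there is no error term.
\end{proof}

We can now prove Theorem~\ref{rank}. In each case, fix $\chi\in\Irr(S)$ and regard it as a character of the corresponding matrix group.

\begin{proof}[Verification of \ref{Sp}]
If $q\not\equiv3\pmod4$, every element of $Sp_{2n}(q)$ is real \cite{TZ}, and Corollary~\ref{quarters} applies. Let $q\equiv3\pmod4$. By Wall \cite{Wall}, a class is determined by its elementary divisors together with the discriminants attached to the even Jordan blocks with eigenvalue $\pm1$. So elements without eigenvalue $\pm1$ are real. Moreover an element with Jordan decomposition $su$ is conjugate to $s^qu$, and to $su^4$.

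The mean number of nonzero vectors fixed by $g$ is $1$, so $g$ has eigenvalue $1$ with probability at most $1/(q-1)$. The same holds for $-1$. For $q\ge11$, at most a fifth of the elements are therefore nonreal, and Corollary~\ref{quarters} applies.

For $q=3$ or $7$, we apply Proposition~\ref{small}.If $\ell\ge5$ and $\ell\ne q$, then $q\not\equiv\pm1\pmod\ell$, and we use the automorphism corresponding to $su\mapsto s^qu$. For $\ell=q=7$, we use $su\mapsto su^4$.
\end{proof}

\begin{proof}[Verification of \ref{O}]
Let $\tilde\chi\in\Irr(\Gamma)$ lie over $\chi$. By Lemma~\ref{transfer}(i), the proportion of $g$ with $V_1=0$ tends to $0$. By \eqref{cliff} and Corollary~\ref{quarters}, it is enough to show that $\tilde\chi$ is real on at least $9/10$ of $\Gamma$. If the dimension is not $2$ modulo $4$, all elements of $\Gamma$ are real, by \cite{KN} for odd $q$ and \cite{TZ} for even $q$.

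So let the dimension be $2n$ with $n$ odd. By Lemma~\ref{transfer}(iii), we may assume that $\tilde\chi$ lies in the series of an element $t$ with fewer than $2K$ eigenvalues other than $\pm1$, where $K$ is fixed. Almost all signed permutations have a negative cycle longer than $\log n$. By Lemma~\ref{transfer}(i) and (ii), almost all $g$ therefore decompose as $g_1\oplus g'$, where $g_1$ is irreducible of dimension $2j>2K$ and shares no eigenvalue with $g'$. The element $g_1$ lies in a cyclic torus $T$ of order $q^j+1$.

The value $\tilde\chi(g)$ can be computed by Lusztig restriction to $T\times SO(V')$, where $V'$ is the space of $g'$. An element of the dual of $T$ other than $\pm1$ has $2j$ eigenvalues different from $\pm1$. So only characters of $T$ of order at most $2$ appear in this restriction. It follows that
\[
\tilde\chi(g_1\oplus g')=\tilde\chi(g_1^{-1}\oplus g')=\tilde\chi(g_1^{-q}\oplus g').
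\]
Now $g'$ is real in the full orthogonal group of $V'$ \cite{Wonenburger,Gow}. The $q$-th power map on $T$ is induced by an orthogonal transformation outside $SO$. Hence $g^{-1}$ is conjugate in $\Gamma$ to $g_1^{-1}\oplus g'$ or to $g_1^{-q}\oplus g'$, and $\tilde\chi(g)$ is real.
\end{proof}

\begin{proof}[Verification of \ref{L}]
Let $\tilde\chi\in\Irr(GL_n^\ep(q))$ lie over $\chi$, in the series of $t$. The index of $SL_n^\ep(q)$ is bounded. So by \eqref{cliff} and Lemma~\ref{transfer}, there is a fixed $K$ such that $\chi$ vanishes on more than half of the group, unless $t$ has an eigenvalue of multiplicity $n-k$ with $k<K$. Assume that it has one. For large $n$, the element $t$ is not conjugate to a different scalar multiple of itself, so $\chi$ is the restriction of $\tilde\chi$.

In $GL_n^\ep(q)$, an element $su$ is conjugate to $s^{\ep q}u$. If $q\le3$, Proposition~\ref{small} therefore applies. Let $q\ge4$.

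The centralizer of $t$ is dual to a Levi subgroup
\[
L=GL^\ep_{n-k}(q)\times\prod_{b=1}^rGL_{k_b}^{\ep^{d_b}}(q^{d_b}),\qquad\sum_bk_bd_b=k .
\]
There is a linear character $\hat t$ of $L$ such that $\tilde\chi$ is a rational combination of the $R_T^{\hat t|_T}$ with $T\le L$ \cite[Chapter 15]{DM}. By \eqref{DL},
\[
\chi(su)=\sum_{s'}c(s')\,\hat t(s'),\qquad c(s')\in\Q,
\]
where $s'$ runs over the semisimple classes of $L$ that are conjugate to $s$ in $GL_n^\ep(q)$. Let $X(g)$ be the number of these classes. Its distribution converges as $n\to\infty$, and the limit is computed from \eqref{model}. Only finitely many choices of $(k_b,d_b)_b$ arise, so it suffices to prove a strict inequality in the limit for each of them.

If some $d_b\ge2$, then $X(g)\ge1$ requires a divisor as in Proposition~\ref{divisors}(a), with $(m,d)=(k_b,d_b)$. So $\chi$ vanishes on more than half of the group.

If all $d_b=1$, then $X(g)$ is the number of tuples in Proposition~\ref{divisors}(b). For $r\ge4$, apply that proposition to four of the factors; again $\chi$ vanishes on more than half of the group.

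For $r\le3$, observe that if $X(g)\le1$, then the algebraic integer $\chi(g)$ is a rational integer times a root of unity, so it has $\M\ge4$ if it is long. Together with Siegel's bound, this gives
\[
[\chi(g)\text{ is long}]\le\tfrac14\M(\chi(g))+\tfrac58[X(g)\ge2]
\]
for all $g$. Average over $SL_n^\ep(q)$, using \eqref{mass} and Proposition~\ref{divisors}(b), and noting that $X=1$ if $r=0$. For large $n$, the proportion of long values is less than $\frac14+\frac58\cdot\frac25=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rows}]
We use the classification of the finite simple groups. Cyclic groups have $\theta=1$, and the alternating and sporadic groups are treated in \cite{Miller}. Theorem~\ref{fields} covers the groups of Lie type with $q\ge q_0$. For each of the finitely many smaller $q$, Theorem~\ref{rank} leaves only groups of bounded rank, and these are finite in number.
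\end{proof}

\end{document}
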